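\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title[Sharp mass threshold for the upper critical Choquard equation]
{The sharp mass threshold for positive standing waves of the upper critical Choquard equation with a local perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta u=\lambda u+(I_\alpha*|u|^p)|u|^{p-2}u+\mu|u|^{q-2}u\ \text{ in }\R^N,\qquad \int_{\R^N}|u|^2=a,
\]
with $N\ge3$, $\alpha\in(0,N)$, $p=\frac{N+\alpha}{N-2}$, $2<q<2+\frac4N$ and $\mu,a>0$. Let $\kappa=\mu a^{q(1-\gamma)/2}$, where $\gamma=\frac N2-\frac Nq$. We give a variational formula for a constant $\kappa^*$ with the following properties.

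(1) For $\kappa<\kappa^*$ there are at least two positive solutions, one of them a local minimizer of the energy. For $\kappa=\kappa^*$ there is at least one.

(2) If $\alpha\ge N-4$, which always holds for $N=3,4$, there is no positive solution for $\kappa>\kappa^*$.

Part (2) follows from a classification: up to translation, all positive solutions lie on one curve, which is parametrized by the value of the nonlocal energy.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the masses that can be carried by positive standing waves of
\begin{equation}\label{evol}
i\partial_t\psi+\Delta\psi+(I_\alpha*|\psi|^p)|\psi|^{p-2}\psi+\mu|\psi|^{q-2}\psi=0,\qquad (t,x)\in\R\times\R^N.
\end{equation}
Throughout, $N\ge3$, $\alpha\in(0,N)$, $\mu>0$, $I_\alpha(x)=A_\alpha(N)|x|^{\alpha-N}$ is the Riesz potential, and $p=\frac{N+\alpha}{N-2}$ is the upper critical exponent. Unless stated otherwise, $2<q<2+\frac4N$.

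The function $e^{-i\lambda t}u(x)$ solves \eqref{evol} when
\begin{equation}\label{stat}
-\Delta u=\lambda u+(I_\alpha*|u|^p)|u|^{p-2}u+\mu|u|^{q-2}u,\qquad u\in H^1(\R^N).
\end{equation}
We regard $\lambda\in\R$ as unknown and look for solutions on $S_a:=\{u\in H^1:\|u\|_2^2=a\}$. Write
\[
\langle f,g\rangle:=\int(I_\alpha*f)g,\quad A(u):=\|\nabla u\|_2^2,\quad D(u):=\langle|u|^p,|u|^p\rangle,\quad R(u):=D(u)^{1/p}.
\]
The solutions on $S_a$ are the critical points of the restriction to $S_a$ of
\[
E(u):=\frac12A(u)-\frac1{2p}D(u)-\frac\mu q\|u\|_q^q,
\]
and those of least energy are called ground states. We set
\[
\gamma:=\frac N2-\frac Nq,\quad \delta:=1-\frac{q\gamma}2,\quad \theta:=\frac{\delta}{p-1},\quad p':=\frac p{p-1},\quad \kappa:=\mu a^{\frac{q(1-\gamma)}2}.
\]
Then $\gamma,\delta\in(0,1)$. With $u_\tau(x):=\tau^{N/2}u(\tau x)$, the fiber map is $\Psi_u(\tau):=E(u_\tau)$. Every solution lies on the Poho\v zaev set, which is defined by
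\[
P(u):=\Psi_u'(1)=A(u)-D(u)-\mu\gamma\|u\|_q^q=0.
\]

For the Schr\"odinger equation with the critical term $|u|^{2^*-2}u$, Soave \cite{So} found a ground state for small $\kappa$. Its stability was proved in \cite{JJLV}, and a second solution was constructed in \cite{JL,WW}. Liu and Wu \cite{LW} enlarged the range by studying the extremal value of the parameter, at which the Poho\v zaev set first contains a point with $\Psi_u''(1)=0$.

For \eqref{stat}, Li \cite{Li} obtained a ground state and a second solution when $\kappa\le\kappa_0$, where $\kappa_0$ is the explicit constant in \eqref{bounds} below. The case $\kappa>\kappa_0$ is raised in \cite[Remark 1.6]{Li}. Ma and Moroz \cite{MM} described the asymptotics of two positive solutions as $a\to0$ when $N\ge4$. These results do not locate the mass at which positive solutions cease to exist. For that one has to control all positive solutions, and they need not be unique at a fixed frequency \cite{Ma}.

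To define the threshold, let
\[
S_\alpha:=\inf_{u\in D^{1,2}\setminus\{0\}}\frac{A(u)}{R(u)},\qquad \mathcal N:=\{w\in H^1:\|w\|_2=\|w\|_q=1\},
\]
and
\begin{equation}\label{Lam}
\Lambda(s):=\inf_{w\in\mathcal N}\big(A(w)-sR(w)\big),\qquad 0\le s<S_\alpha.
\end{equation}
The function $\Lambda$ is positive, concave and strictly decreasing. Moreover $\Lambda(0)=C_{N,q}^{-2/\gamma}$, where $C_{N,q}$ is the best constant in $\|u\|_q\le C\|\nabla u\|_2^\gamma\|u\|_2^{1-\gamma}$. With $\Lambda'$ denoting the left derivative, we put
\begin{equation}\label{kstar}
k(s):=\frac{s^\theta\Lambda(s)}{\gamma|\Lambda'(s)|^{\delta}},\qquad \kappa^*:=\sup_{0<s<S_\alpha}k(s).
\end{equation}
Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^{q-1}$, and set
\[
S_Q:=\frac{A(Q)}{R(Q)},\qquad \kappa_1:=\frac{\theta^\theta}{(1+\theta)^{1+\theta}}\,\frac{S_\alpha^{p\theta}}{\gamma C_{N,q}^q}.
\]
Lemma \ref{lembounds} shows that
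\begin{equation}\label{bounds}
\kappa_0=(1-\delta)p^\theta\kappa_1<\kappa_1\le\kappa^*\le(S_Q/S_\alpha)^{p\theta}\kappa_1 .
\end{equation}
In particular $\kappa^*/\kappa_0\to\infty$ as $q\downarrow2$.

Our first two results extend the local minimizer and its stability to all $\kappa<\kappa^*$.

\begin{theorem}\label{thmmin}
Let $\kappa<\kappa^*$. Fix $s_1\in(0,S_\alpha)$ with $k(s_1)>\kappa$, and set
\[
V_a:=\{u\in S_a:R(u)^{p-1}<s_1\},\quad m_a:=\inf_{V_a}E,\quad \mathcal M_a:=\{u\in V_a:E(u)=m_a\}.
\]

(1) $m_a<0$, and $\mathcal M_a$ contains a positive radial solution $u_+$ of \eqref{stat}.

(2) Every minimizing sequence in $V_a$ converges in $H^1$ to a point of $\mathcal M_a$, up to translations and a subsequence.

(3) If $\kappa<\kappa_1$, one may take $s_1=\frac\theta{1+\theta}S_\alpha$, and then $\mathcal M_a$ is the set of ground states.
\end{theorem}

\begin{theorem}\label{thmstab}
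In the setting of Theorem \ref{thmmin}, for every $\epsilon>0$ there is $\eta>0$ with the following property. If $\psi\in C([0,T],H^1)$ has constant mass and energy and $\dist_{H^1}(\psi(0),\mathcal M_a)<\eta$, then $\dist_{H^1}(\psi(t),\mathcal M_a)<\epsilon$ on $[0,T]$. If $N-4\le\alpha<N-2$, the solutions of \eqref{evol} that start near $\mathcal M_a$ are global, so $\mathcal M_a$ is orbitally stable.
\end{theorem}

The next theorem is the principal result of the paper.

\begin{theorem}\label{thmsharp}
Let $N\ge3$, $\alpha\in(0,N)$ and $2<q<2+\frac4N$.

(1) If $\kappa<\kappa^*$, then \eqref{stat} has at least two positive radial solutions on $S_a$.

(2) If $\kappa=\kappa^*$, it has at least one.

(3) If $\kappa>\kappa^*$ and $\alpha\ge N-4$, it has no positive solution on $S_a$.
\end{theorem}

Part (3) comes from the following classification, which holds for all subcritical $q$. No assumption is made on the energy or the Morse index of the solutions.

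\begin{theorem}\label{thmclass}
Let $\alpha\ge N-4$ (that is, $p\ge2$) and $2<q<2^*$.

(1) $\Lambda\in C^2([0,S_\alpha))$, $\Lambda'<0$, $\Lambda''<0$, and $\Lambda(s)/\Lambda'(s)\to0$ as $s\uparrow S_\alpha$.

(2) Every positive solution of \eqref{stat} satisfies $D(u)<S_\alpha^{p'}$.

(3) For each $s\in(0,S_\alpha)$ there is, up to translation, exactly one pair $(\lambda,u)$ with $u>0$ and $D(u)=s^{p'}$ that solves \eqref{stat}. Its radial representative depends continuously on $s$, and $\mu\|u\|_2^{q(1-\gamma)}=k(s)$.
\end{theorem}

Thus counting the positive solutions on $S_a$ amounts to solving $k(s)=\kappa$.

\begin{theorem}\label{thmcount}
Let $\alpha\ge N-4$, and count solutions up to translation.

(1) For small $\kappa$ there are exactly two positive solutions on $S_a$.

(2) There is $\kappa_2\in(0,\kappa^*)$ such that the number of positive solutions on $S_a$ with $\Psi_u''(1)\le0$ is one for $\kappa\le\kappa_2$ and zero for $\kappa>\kappa_2$. At $\kappa=\kappa_2$ this solution has $\Psi_u''(1)=0$.
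\end{theorem}

In this range of $\alpha$, the positive ``second class'' solution of \cite{Li} is therefore unique. Also, $\kappa^*$ lies strictly above the extremal value of the Poho\v zaev set. For $\kappa_2<\kappa\le\kappa^*$ every positive solution is a local minimum of its fiber map, so fiber maps no longer tell the solutions apart.

We prove Theorem \ref{thmclass} by nondegeneracy and continuation, following the scheme of Frank and Lenzmann \cite{FL}. The continuation ends at $s=0$, where Kwong's theorem \cite{Kw} applies. For the subcritical Choquard equation without a local term, uniqueness and nondegeneracy were recently proved for $p\ge2$ by Fan, Li and Zhang \cite{FLZ}; see also Xia, Zhang and Zhang \cite{XZZ}, and Gu and Yang \cite{GuY} for the mass-critical Hartree case. Comparison with the dilation mode through a positive kernel is used in \cite{GuY}. Total positivity and cumulative Riesz identities are among the tools of \cite{XZZ}, so we claim no priority for Lemmas \ref{lemTP} and \ref{lemcorr}. With two nonlinearities, uniqueness at a fixed frequency can fail. The new point is that the doubly constrained problem \eqref{Lam} is nevertheless always nondegenerate (Proposition \ref{propND}).

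\begin{remark}
Three questions are not settled here. We do not prove Theorem \ref{thmsharp}(3) for $\alpha<N-4$, where one term of the kernel in Proposition \ref{propND} has the wrong sign. We do not know whether there are exactly two positive solutions for every $\kappa<\kappa^*$. Nor do we know whether the local minimizers are ground states for $\kappa_1\le\kappa<\kappa^*$.
\end{remark}

Section 2 collects known facts and studies \eqref{Lam}. Section 3 proves Theorem \ref{thmmin}, and Section 4 constructs a second solution for $N\ge5$. Theorems \ref{thmsharp}--\ref{thmcount} are proved in Section 5, and Theorem \ref{thmstab} in Section 6.

\textbf{Notation}: $2^*=\frac{2N}{N-2}$. Integrals without a domain are over $\R^N$. The space $H^1_r$ consists of the real radial functions in $H^1=H^1(\R^N;\mathbb C)$, and $S_{a,r}=S_a\cap H^1_r$. The indicator function of the ball $B_r$ is $\chi_r$. Radial functions are also viewed as functions of $r=|x|$.

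\section{Preliminaries}

We use the Hardy--Littlewood--Sobolev inequality $|\langle f,g\rangle|\le C\|f\|_{2^*/p}\|g\|_{2^*/p}$ and the following known results.

\begin{lemma}\label{lemknown}
(1) \cite{GY} $S_\alpha$ is attained by the bubbles $c(b^2+|x-x_0|^2)^{-(N-2)/2}$, $b,c>0$.

(2) \cite{DY} If $\alpha\ge N-4$, every positive solution $U\in D^{1,2}$ of $-\Delta U=(I_\alpha*U^p)U^{p-1}$ is a bubble.

(3) \textup{(\cite{GY}, \cite[Lemma 2.4]{Li})} If $u_n\rightharpoonup u$ in $H^1$ and $u_n\to u$ a.e., then $D(u_n)=D(u)+D(u_n-u)+o(1)$ and $D'(u_n)\rightharpoonup D'(u)$ in $H^{-1}$.

(4) \cite[Lemmas 2.6 and 2.7]{Li} Let $2<q<2^*$, $\sigma\ge0$ and $\omega,\beta\in\R$. If $u\in H^1$ solves $-\Delta u+\omega u=\sigma(I_\alpha*|u|^p)|u|^{p-2}u+\beta|u|^{q-2}u$, then
\[
A(u)=\sigma D(u)+\gamma\beta\|u\|_q^q,\qquad \omega\|u\|_2^2=(1-\gamma)\beta\|u\|_q^q .
\]
\end{lemma}

In (4), the case $\sigma>0$ reduces to $\sigma=1$ by scaling, and the case $\sigma=0$ is classical.

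In the next two lemmas we allow $2<q<2^*$. Every $u\in S_a$ has a unique representation
\begin{equation}\label{rep}
u=\sqrt a\,w_\tau,\qquad w\in\mathcal N,\quad \tau>0;\qquad\text{we write }\rho:=a\tau^2.
\end{equation}
Then $A(u)=\rho A(w)$, $R(u)=\rho R(w)$ and $\mu\|u\|_q^q=\kappa\rho^{1-\delta}$. Hence, for all $u\in H^1$,
\begin{equation}\label{ineq}
A(u)-sR(u)\ge\Lambda(s)L(u),\qquad L(u):=\|u\|_q^{2/\gamma}\|u\|_2^{2-2/\gamma},\quad L(0):=0.
\end{equation}
The function $\Lambda$ is concave, being an infimum of affine functions. Since $A-sR\ge(1-s/S_\alpha)A$, we have
\begin{equation}\label{low}
(1-s/S_\alpha)\Lambda(0)\le\Lambda(s)\le\Lambda(0).
\end{equation}
So $\Lambda$ is positive and locally Lipschitz on $[0,S_\alpha)$. A nonnegative minimizer $w$ gives equality in \eqref{ineq}. It therefore solves, with $\ell=\Lambda(s)$,
\begin{equation}\label{EL}
-\Delta w+\frac{1-\gamma}\gamma\,\ell\, w=sR(w)^{1-p}(I_\alpha*w^p)w^{p-1}+\frac\ell\gamma\,w^{q-1}.
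\end{equation}
For $\omega>0$ the operator $(-\Delta+\omega)^{-1}$ has a positive kernel. Hence nontrivial nonnegative solutions of such equations are positive.

\begin{lemma}\label{lemLam}
Let $0\le s<S_\alpha$. Every minimizing sequence for $\Lambda(s)$ converges in $H^1$, up to translations and a subsequence. There is a positive radial minimizer $w$. If $s>0$, it can be chosen with $R(w)=|\Lambda'(s)|$.
\end{lemma}

\begin{proof}
A minimizing sequence $\{w_n\}$ is bounded in $H^1$. By Lions' vanishing lemma we may assume, after translations, that $w_n\rightharpoonup w\ne0$ and $w_n\to w$ a.e. For radial $w_n$ no translation is needed. Put $z_n=w_n-w$. Lemma \ref{lemknown}(3) gives $R(w_n)\le R(w)+R(z_n)+o(1)$, so
\begin{equation}\label{split}
\Lambda(s)\ge[A(w)-sR(w)]+[A(z_n)-sR(z_n)]+o(1).
\end{equation}
By \eqref{ineq}, $L(w)+L(z_n)\le1+o(1)$. Since $\|u\|_q^2=L(u)^\gamma\|u\|_2^{2(1-\gamma)}$, H\"older's inequality gives $\|w\|_q^2+\|z_n\|_q^2\le1+o(1)$. But $\|w\|_q^q+\|z_n\|_q^q\to1$, $q>2$ and $w\neq0$. Hence $\|w\|_q=1$. Now $L(w)\le1$ and $\|w\|_2\le1$ force $\|w\|_2=1$, and \eqref{split} yields $A(z_n)\to0$. Symmetric decreasing rearrangement produces a positive radial minimizer.

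For any minimizer $w$ of $\Lambda(s)$ and any $t$,
\begin{equation}\label{tangent}
\Lambda(t)\le\Lambda(s)-(t-s)R(w).
\end{equation}
So $|\Lambda'(s)|\le R(w)$ if $s>0$, and $R(w)\le-\Lambda'(t)$ for $t>s$. Positive radial minimizers for $s_n\uparrow s$ form a minimizing sequence for $\Lambda(s)$. A limit point $w$ has $R(w)\le|\Lambda'(s)|$, and so equality holds.
\end{proof}

\begin{lemma}\label{lemscale}
Let $u>0$ be written as in \eqref{rep}. Then $u$ solves \eqref{stat} for some $\lambda$ if and only if $w$ solves \eqref{EL} with
\[
s=(\rho R(w))^{p-1}=R(u)^{p-1},\qquad \ell=\gamma\kappa\rho^{-\delta}.
\]
In that case $\lambda=-\frac{1-\gamma}\gamma\ell\tau^2<0$. In particular, if $k(s)=\kappa$ for some $s$, then \eqref{stat} has a positive radial solution on $S_a$ with $D(u)=s^{p'}$.
\end{lemma}

\begin{proof}
In terms of $w$, equation \eqref{stat} reads
\[
-\Delta w=\lambda\tau^{-2}w+\rho^{p-1}(I_\alpha*w^p)w^{p-1}+\kappa\rho^{-\delta}w^{q-1}.
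\]
Lemma \ref{lemknown}(4) forces $\lambda\tau^{-2}=-(1-\gamma)\kappa\rho^{-\delta}$. For the last assertion, take $w$ from Lemma \ref{lemLam} and $\rho=s^{1/(p-1)}/|\Lambda'(s)|$.
\end{proof}

\begin{lemma}\label{lembounds}
The relations \eqref{bounds} hold, and $k(\frac\theta{1+\theta}S_\alpha)\ge\kappa_1$. The function $k$ is upper semicontinuous and tends to $0$ as $s\downarrow0$. If $N\ge5$, it also tends to $0$ as $s\uparrow S_\alpha$.
\end{lemma}

\begin{proof}
We use $\Lambda(0)^{1-\delta}=C_{N,q}^{-q}$ and $\theta+\delta=p\theta$. The function $z^\theta(1-z)$ has its maximum $\theta^\theta(1+\theta)^{-1-\theta}$ at $z=\frac\theta{1+\theta}$.

Concavity and positivity give $|\Lambda'(s)|\le\Lambda(s)/(S_\alpha-s)$. By \eqref{low},
\[
k(s)\ge\gamma^{-1}C_{N,q}^{-q}S_\alpha^{p\theta}z^\theta(1-z),\qquad z=s/S_\alpha .
\]
At $s=0$ a rescaling of $Q$ is a minimizer. So \eqref{tangent} gives $\Lambda(s)\le\Lambda(0)(1-s/S_Q)$ and $|\Lambda'(s)|\ge\Lambda(0)/S_Q$, and therefore
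\[
k(s)\le\gamma^{-1}C_{N,q}^{-q}S_Q^{p\theta}z^\theta(1-z),\qquad z=s/S_Q .
\]
By \cite[Lemma 3.1]{Li},
\[
\kappa_0=\max_{\rho>0}\frac{q\rho^\delta}{2C_{N,q}^q}\Big(1-\frac{\rho^{p-1}}{pS_\alpha^p}\Big)=(1-\delta)p^\theta\kappa_1,
\]
and $(1-\delta)p^\theta<(1-\delta)e^\delta<1$. The function $|\Lambda'|$ is nondecreasing and left continuous, so $k$ is upper semicontinuous. If $N\ge5$, some bubble $U$ lies in $\mathcal N$, and $\Lambda(s)\le(S_\alpha-s)R(U)\to0$ as $s\uparrow S_\alpha$.
\end{proof}

\section{Existence of locally minimizing standing waves}

In this section we reduce the local minimization to one real variable. For $u\in S_a$ and $s\ge0$, put
\[
s(u):=R(u)^{p-1},\qquad F(s,u):=\frac{s^{p'}}{2p'}+\frac12\big(A(u)-sR(u)\big)-\frac\mu q\|u\|_q^q .
\]
The function $F(\cdot,u)$ is strictly convex. Its minimum is $E(u)$, attained at $s(u)$. By \eqref{rep}, for $s<S_\alpha$,
\begin{equation}\label{es}
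e(s):=\inf_{u\in S_a}F(s,u)=\frac{s^{p'}}{2p'}+\min_{\rho>0}\Big(\frac\rho2\Lambda(s)-\frac\kappa q\rho^{1-\delta}\Big).
\end{equation}
The last minimum is negative and is attained only at $\rho(s)=(\gamma\kappa/\Lambda(s))^{1/\delta}$. Moreover
\begin{equation}\label{Ee}
E(u)\ge e(s(u))\qquad\text{if }u\in S_a\text{ and }s(u)<S_\alpha .
\end{equation}

\begin{lemma}\label{lemwell}
If $k(s_1)>\kappa$, then $m_a=\min_{[0,s_1]}e<\min\{e(0),e(s_1)\}$, and $m_a$ is attained by a positive radial function.
\end{lemma}

\begin{proof}
The function $e$ is locally Lipschitz. Its left derivative is
\[
\tfrac12\big(s^{1/(p-1)}-\rho(s)|\Lambda'(s)|\big),
\]
which has the sign of $k(s)-\kappa$. This is negative near $0$ and positive at $s_1$, which gives the strict inequality. By \eqref{Ee}, $m_a\ge\min_{[0,s_1]}e$.

Let $s\in(0,s_1)$ be a minimum point of $e$. By Lemma \ref{lemLam}, there is a positive $u\in S_{a,r}$ with $F(s,u)=e(s)$. For $t\in[0,s_1]$ we have $F(t,u)\ge e(t)\ge F(s,u)$. Hence $s=s(u)$, so that $u\in V_a$ and $E(u)=e(s)$.
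\end{proof}

\textbf{Proof of Theorem \ref{thmmin}}. (1) This follows from Lemma \ref{lemwell}, because $e(0)<0$ and $V_a$ is open in $S_a$.

(2) Let $\{u_n\}\subset V_a$ be minimizing, with $s(u_n)\to s$. By \eqref{Ee}, $e(s)=m_a$, and so $0<s<s_1$. Also $F(s,u_n)=E(u_n)+o(1)\to e(s)$. Write $u_n$ as in \eqref{rep}. Then \eqref{es} shows that $\rho_n\to\rho(s)$ and that $\{w_n\}$ is minimizing for $\Lambda(s)$. Lemma \ref{lemLam} gives the convergence, and the limit $u$ has $s(u)=s<s_1$.

(3) The choice of $s_1$ is allowed by Lemma \ref{lembounds}. If $v\in S_a$ and $s(v)=s_1$, then $D(v)\le\frac\theta{1+\theta}A(v)$ and $A(v)\ge S_\alpha s_1^{1/(p-1)}$. Therefore
\[
P(v)\ge A(v)^{1-\delta}\Big(\frac{A(v)^\delta}{1+\theta}-\gamma\kappa C_{N,q}^q\Big)\ge\gamma C_{N,q}^qA(v)^{1-\delta}(\kappa_1-\kappa)>0.
\]
Let $u\in S_a\setminus V_a$ be a solution, and choose $\tau_0\le1$ with $s(u_{\tau_0})=s_1$. The function $\tau^{-q\gamma}P(u_\tau)$ first increases and then decreases. It is positive at $\tau_0$ and zero at $1$, so it is positive on $[\tau_0,1)$. Hence $E(u)>E(u_{\tau_0})\ge e(s_1)>m_a$. \qed

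\section{Existence of a second standing wave by the mountain pass method}

In this section $N\ge5$, $\kappa<\kappa^*$, and $u_+$ is given by Theorem \ref{thmmin}. The argument is needed only for $\alpha<N-4$, since Section 5 covers the other cases. Set
\[
\mathcal E:=\{u\in S_{a,r}:E(u)\le m_a-1,\ D(u)\ge A(u)\},\qquad c_*:=\frac{S_\alpha^{p'}}{2p'} .
\]
Let $\Gamma$ be the set of paths in $S_{a,r}$ from $u_+$ to $\mathcal E$, and let $c:=\inf_{g\in\Gamma}\max E\circ g$.

\begin{lemma}\label{lemlevel}
$m_a<c<m_a+c_*$.
\end{lemma}

\begin{proof}
Each path in $\Gamma$ meets $\{s(u)=s_1\}$, so $c\ge e(s_1)>m_a$.

Let $U$ be a radial bubble with $A(U)=D(U)=S_\alpha^{p'}$, and put $U^\epsilon=\epsilon^{-(N-2)/2}U(\cdot/\epsilon)$. Then $\|U^\epsilon\|_2^2=C\epsilon^2$ and $\|U^\epsilon\|_q^q=C\epsilon^{q(1-\gamma)}$, where $q(1-\gamma)<2$. For $0\le t\le T$ and small $\epsilon$, define
\[
g(t):=(v_1^2+v_2^2)^{1/2}\in S_{a,r},\qquad v_1=\big(1-t^2\|U^\epsilon\|_2^2/a\big)^{1/2}u_+,\quad v_2=tU^\epsilon .
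\]
Pointwise, $|\nabla g|^2\le|\nabla v_1|^2+|\nabla v_2|^2$ and $g^q\ge v_1^q+v_2^q$. By the Cauchy--Schwarz inequality,
\[
g(x)^pg(y)^p\ge\big(v_1(x)v_1(y)+v_2(x)v_2(y)\big)^p\ge v_1(x)^pv_1(y)^p+v_2(x)^pv_2(y)^p.
\]
Thus
\[
E(g(t))\le E(v_1)+E(v_2)\le m_a+C_T\epsilon^2+\Big(\frac{t^2}2-\frac{t^{2p}}{2p}\Big)S_\alpha^{p'}-Ct^q\epsilon^{q(1-\gamma)}.
\]
Also $D(g(T))\ge T^{2p}S_\alpha^{p'}$ and $A(g(T))\le A(u_+)+T^2S_\alpha^{p'}$. We fix $T$ large and then take $\epsilon$ small, so that $g(T)\in\mathcal E$. Treating $t\le\frac12$ and $t\ge\frac12$ separately gives $\max E\circ g<m_a+c_*$.
\end{proof}

Beyond $\kappa_0$ the level $c$ need not be positive, and the case $c=0$ requires some care.

\begin{lemma}\label{lemPS}
There is a Palais--Smale sequence $\{u_n\}$ for $E|_{S_{a,r}}$ at level $c$ with $P(u_n)\to0$ and $\|u_n^-\|_2\to0$. If $c=0$, it can be chosen with $\liminf A(u_n)>0$.
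\end{lemma}

\begin{proof}
Let $z_1=\frac{p\delta}{p-1+\delta}<1$ and $Z=\{u\in S_{a,r}:D(u)=z_1A(u)\}$. Since $D\le S_\alpha^{-p}A^p$, we have $\inf_ZA>0$. The derivative of $\tau^{-q\gamma}E(u_\tau)$ has the sign of $z_1A(u)-\tau^{2p-2}D(u)$. For $u=u_+$ and $\tau=1$, this derivative equals $-q\gamma m_a>0$. So $D(u_+)<z_1A(u_+)$, every path in $\Gamma$ meets $Z$, and $E((u_+)_\tau)<0$ for $\tau\le1$.

We claim that $E\ge0$ on $Z$ if $c=0$. Suppose that $v\in Z$ and $E(v)<0$. Then $E(v_\tau)<0$ for all $\tau$, and $v_\tau\in\mathcal E$ for large $\tau$. Join $u_+$ to $v$ by a path $h$ in $S_{a,r}$. By compactness, $E(h(t)_\epsilon)<0$ for all $t$ if $\epsilon$ is small. Now dilate $u_+$ to $(u_+)_\epsilon$, follow $h(\cdot)_\epsilon$, and dilate $v_\epsilon$ into $\mathcal E$. This path gives $c<0$, which proves the claim.

As in \cite{Je}, consider $\varphi(t,u)=E(u_{e^t})$ on $\R\times S_{a,r}$, with paths from $(0,u_+)$ to $\{0\}\times\mathcal E$. The minimax level is again $c$, and it exceeds the supremum of $\varphi$ over the endpoints. We use Ghoussoub's minimax principle \cite[Theorems 4.1 and 5.2]{Gh} in the following form. Suppose that a closed set $Y\subset\{\varphi\ge c\}$ meets every path, and that $g_n$ are paths with $\max\varphi\circ g_n\to c$. Then there is a Palais--Smale sequence at level $c$ whose distances to $Y$ and to the image of $g_n$ tend to zero.

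Take $Y=\{\varphi\ge c\}$ if $c\ne0$, and $Y=\{(t,u):u_{e^t}\in Z\}$ if $c=0$. Take $g_n=(0,|h_n|)$, where $h_n\in\Gamma$ and $\max E\circ h_n\to c$. The resulting sequence $(t_n,v_n)$ has $t_n\to0$. Since $\partial_t\varphi(t,u)=P(u_{e^t})$, the functions $u_n=(v_n)_{e^{t_n}}$ have the stated properties.
\end{proof}

\begin{proposition}\label{propMP}
Equation \eqref{stat} has a positive solution $u\in S_{a,r}$ with $E(u)\ne m_a$.
\end{proposition}

\begin{proof}
Let $\{u_n\}$ be given by Lemma \ref{lemPS}. It is bounded in $H^1$, because
\[
E(u_n)-\frac1{2p}P(u_n)\ge\frac1{2p'}A(u_n)-CA(u_n)^{1-\delta}.
\]
We may assume that $u_n\to u\ge0$ weakly in $H^1$, strongly in $L^q$ and a.e. Since $P(u_n)\to0$, the Lagrange multipliers converge to $\lambda=-(1-\gamma)\mu\|u\|_q^q/a$. By Lemma \ref{lemknown}(3) and (4), $u$ solves \eqref{stat}, $P(u)=0$, and $A(u_n-u)-D(u_n-u)\to0$. Along a subsequence $A(u_n-u)\to b$, where
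\[
b=0\ \text{ or }\ b\ge S_\alpha^{p'},\qquad c=E(u)+\frac b{2p'} .
\]
Suppose that $u=0$. Then $c<c_*$ forces $b=0$, so $c=0$ and $A(u_n)\to0$. This contradicts Lemma \ref{lemPS}. Hence $u\neq0$, $\lambda<0$ and $u>0$. Lemma \ref{lemknown}(4) gives $\lambda\|u\|_2^2=\lambda a$, so $u\in S_a$. Finally, either $E(u)=c>m_a$ or $E(u)\le c-c_*<m_a$.
\end{proof}

\section{Symmetry, nondegeneracy and classification of positive solutions}

In Sections 5.1--5.4 we assume $p\ge2$ and $2<q<2^*$.

\subsection{Symmetry and monotonicity}
Let $w\in\mathcal N$ be a positive solution of \eqref{EL} with $s\ge0$ and $\ell>0$. We do not assume $s<S_\alpha$. Put
\[
\beta=\ell/\gamma,\quad\omega=(1-\gamma)\beta,\quad\sigma=sR(w)^{1-p},\quad f=w^p,\quad\Phi=I_\alpha*f .
\]
Then
\[
-\Delta w+\omega w=Ww,\qquad W=W_1+W_2,\quad W_1=\beta w^{q-2},\quad W_2=\sigma\Phi w^{p-2}.
\]

\begin{lemma}\label{lemsym}
We have $w\in C^2$, $W\in C^1$, and $\Phi,W\to0$ at infinity. The functions $w$ and $\nabla w$ decay exponentially. After a translation, $w$ is radial and nonincreasing.
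\end{lemma}

\begin{proof}
Since $\Phi\in L^{2N/(N-\alpha)}$, we have $W_2\in L^{N/2}$. Also $W_1\in L^{N/2}+L^\infty$. By the Brezis--Kato theorem \cite{BK}, $w\in L^t$ for all $t\in[2,\infty)$. Hence $\Phi$ is bounded and vanishes at infinity, and $w\in W^{2,t}$ for these $t$. So $W\to0$ at infinity. Comparison and interior estimates give the exponential decay. Then $\nabla\Phi=I_\alpha*\nabla f$ is continuous, $W\in C^1$ and $w\in C^2$.

For the symmetry we use moving planes in integral form (compare \cite{MZ}). Let $H_t=\{x_1>t\}$, let $x^t$ be the reflection of $x$ in $\partial H_t$, and write $w^t(x)=w(x^t)$. Put $z=(w-w^t)^+$ in $H_t$, $z=0$ elsewhere, and $\Omega_t=\{z>0\}$. For $x\in H_t$,
\begin{equation}\label{refl}
\Phi(x)-\Phi(x^t)=\int_{H_t}\big(I_\alpha(x-y)-I_\alpha(x^t-y)\big)\big(f(y)-f(y^t)\big)\,dy,
\end{equation}
and the kernel is positive. Hence in $\Omega_t$,
\[
(-\Delta+\omega)z\le\big((q-1)W_1+(p-1)W_2\big)z+p\sigma w^{p-1}I_\alpha*(w^{p-1}z).
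\]
Testing with $z$ gives $\|z\|_{H^1}^2\le C\epsilon_t\|z\|_{H^1}^2$, where
\[
\epsilon_t=\|w\|_{L^q(\Omega_t)}^{q-2}+\|W_2\|_{L^{N/2}(\Omega_t)}+\|w\|_{L^{2^*}(\Omega_t)}^{2p-2}.
\]
So $\Omega_t=\emptyset$ for large $t$. Let $t_0$ be the least number such that $\Omega_t=\emptyset$ for all $t\ge t_0$. It is finite because $w$ is positive and vanishes at infinity. By \eqref{refl}, $(-\Delta+\omega)(w^{t_0}-w)\ge0$ in $H_{t_0}$. If $w^{t_0}\not\equiv w$, then $w^{t_0}>w$ in $H_{t_0}$. Dominated convergence then gives $\epsilon_t\to0$ as $t\uparrow t_0$, contrary to the choice of $t_0$. Thus $w$ is symmetric about $\partial H_{t_0}$ and nonincreasing away from it. This holds in every direction, and all these hyperplanes contain the barycenter of $w^2$.
\end{proof}

From now on $w$ is radial. Set
\[
\Theta(r)=-\frac{rw'(r)}{w(r)},\qquad \nu(r)=|S^{N-1}|r^{N-1}w(r)^2,\qquad G(r)=2\omega\int_{B_r}(w^q-w^2).
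\]
We have $G(r)>0$ for all $r>0$. This is clear if $w(r)>1$. If $w(r)\le1$, it follows from $G(r)=2\omega\int_{\R^N\setminus B_r}(w^2-w^q)$.

\begin{lemma}\label{lemTheta}
For every $r>0$,
\begin{equation}\label{J}
\nu(r)\Theta'(r)=\int_{B_r}w^2(2W+x\cdot\nabla W-2\omega)\ge G(r)>0 .
\end{equation}
\end{lemma}

\begin{proof}
By the equation,
\[
r^{N-1}w^2\Theta'=r^N(w')^2+(N-2)r^{N-1}ww'+r^N(W-\omega)w^2 .
\]
This expression vanishes at $0$ and has derivative $r^{N-1}w^2(2W+rW'-2\omega)$. The equality in \eqref{J} follows. We now integrate by parts, using $2-\frac{N(q-2)}q=2(1-\gamma)$ and $2-\frac{N(p-2)}p=\frac{N-\alpha}p$. This gives
\[
\nu\Theta'=G+\Big(\frac{q-2}qW_1+\frac{p-2}pW_2\Big)r\nu+\frac\sigma p\int_{B_r}f\big((N-\alpha)\Phi+2x\cdot\nabla\Phi\big).
\]
It remains to show that the last integral is nonnegative. Replace $I_\alpha$ by $I^\epsilon(x)=A_\alpha(N)(\epsilon^2+|x|^2)^{(\alpha-N)/2}$. The integral becomes
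\[
(N-\alpha)\int_{B_r}\int f(x)f(y)I^\epsilon(x-y)\frac{\epsilon^2+|y|^2-|x|^2}{\epsilon^2+|x-y|^2}\,dy\,dx .
\]
On $B_r\times B_r$ the term $|y|^2-|x|^2$ integrates to zero by antisymmetry, and the rest is nonnegative. Since $I^\epsilon*f\to\Phi$ and $I^\epsilon*\nabla f\to\nabla\Phi$ boundedly, we may let $\epsilon\to0$.
\end{proof}

\subsection{A correlation inequality}
Let $K(r,t)=\langle\chi_r,\chi_t\rangle$.

\begin{lemma}\label{lemTP}
If $0<t_1\le t_2$, then $K(r,t_2)/K(r,t_1)$ is nondecreasing in $r$.
\end{lemma}

\begin{proof}
The function $K$ is symmetric and homogeneous of degree $N+\alpha$. It is $C^1$, and smooth for $r\neq t$. We have $r\partial_r\log K(r,t)=\eta(r/t)$, where
\[
\eta(r)=\frac{N|B_r|(I_\alpha*\chi_1)(r)}{\int_{B_r}I_\alpha*\chi_1}.
\]
It suffices to show that $\eta$ is nonincreasing. Since $I_\alpha*\chi_1$ is strictly decreasing, $\eta<N=\eta(0^+)$. Euler's identity gives $\eta(r)+\eta(1/r)=N+\alpha$. So $\alpha<\eta<N$, and we need only consider $0<r<1$.

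For $r\neq t$, the divergence theorem gives
\[
\partial_r^2K-\frac{N-1}r\partial_rK=-\int_{\partial B_r}\int_{\partial B_t}I_\alpha(x-y)\frac{x\cdot y}{rt}=\partial_t^2K-\frac{N-1}t\partial_tK .
\]
By homogeneity, this identity at $t=1$ becomes
\[
\zeta(r):=(1-r^2)r\eta'=\eta(N-\eta)-r^2(N+\alpha-\eta)(\eta-\alpha).
\]
At a zero of $\zeta$ in $(0,1)$ we have $\eta'=0$, and hence $\zeta'=-2r(N+\alpha-\eta)(\eta-\alpha)<0$. If $\zeta(r_0)\ge0$ for some $r_0\in(0,1)$, it follows that $\eta'>0$ on $(0,r_0)$. This contradicts $\eta<\eta(0^+)$.
\end{proof}

\begin{lemma}\label{lemcorr}
For all $r,t>0$, we have $\langle f\chi_r,f\chi_t\rangle\langle f,f\rangle\ge\langle f\chi_r,f\rangle\langle f,f\chi_t\rangle$.
\end{lemma}

\begin{proof}
Put $f_1=f\chi_r$, $f_2=f-f_1$, $g_1=f\chi_t$ and $g_2=f-g_1$. The claim is equivalent to
\begin{equation}\label{four}
\langle f_1,g_1\rangle\langle f_2,g_2\rangle\ge\langle f_1,g_2\rangle\langle f_2,g_1\rangle .
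\end{equation}
Both sides are linear in each of the four functions, and $f=\int_0^\infty|f'(b)|\chi_b\,db$. So it is enough to treat
\[
f_1=\chi_{r_1},\quad f_2=\chi_{r_2}-\chi_r,\quad g_1=\chi_{t_1},\quad g_2=\chi_{t_2}-\chi_t,
\]
where $r_1\le r\le r_2$ and $t_1\le t\le t_2$. By Lemma \ref{lemTP},
\[
\xi(b):=\frac{\langle\chi_b,g_2\rangle}{\langle\chi_b,g_1\rangle}=\frac{K(b,t)}{K(b,t_1)}\Big(\frac{K(b,t_2)}{K(b,t)}-1\Big)
\]
is nondecreasing. Therefore
\[
\langle f_2,g_2\rangle=\xi(r_2)\langle\chi_{r_2},g_1\rangle-\xi(r)\langle\chi_r,g_1\rangle\ge\xi(r)\langle f_2,g_1\rangle\ge\xi(r_1)\langle f_2,g_1\rangle,
\]
which is \eqref{four}.
\end{proof}

\subsection{Nondegeneracy}
For $\phi\in H^1_r$, define
\begin{align*}
\mathcal Q(\phi)={}&\int\big(|\nabla\phi|^2+[\omega-(q-1)W_1-(p-1)W_2]\phi^2\big)-p\sigma\langle w^{p-1}\phi,w^{p-1}\phi\rangle\\
&+\frac{2(p-1)\sigma}{D(w)}\langle f,w^{p-1}\phi\rangle^2+(q-2)\beta\Big(\int w^{q-1}\phi\Big)^2 .
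\end{align*}

\begin{proposition}\label{propND}
For all $\phi\in H^1_r$,
\[
\mathcal Q(\phi)\ge\int_0^\infty\frac{G}{\Theta'}\,\Big|\Big(\frac\phi w\Big)'\Big|^2dr .
\]
In particular $\mathcal Q(\phi)>0$ unless $\phi$ is a multiple of $w$.
\end{proposition}

\begin{proof}
Consider the symmetric bilinear forms
\begin{align*}
C_1(g,h)&=\int w^qgh-\int w^qg\int w^qh,\\
C_2(g,h)&=\langle f,fgh\rangle-\langle f,fg\rangle\langle f,fh\rangle/D(w),\\
C_3(g,h)&=\langle fg,fh\rangle-\langle f,fg\rangle\langle f,fh\rangle/D(w),
\end{align*}
and $\mathcal C=(q-2)\beta C_1+(p-2)\sigma C_2+p\sigma C_3$. Each of them vanishes when one argument is constant. Since $\chi_r\chi_t=\chi_{\min\{r,t\}}$, both $C_1(\chi_r,\chi_t)$ and $C_2(\chi_r,\chi_t)$ are nonnegative. By Lemma \ref{lemcorr}, so is $C_3(\chi_r,\chi_t)$. As $p\ge2$, we obtain
\[
\mathcal K(r,t):=\mathcal C(\chi_r,\chi_t)\ge0 .
\]

We next rewrite \eqref{J}. We have $x\cdot\nabla W_1=-(q-2)\Theta W_1$ and $x\cdot\nabla f=-pf\Theta$. Differentiating the scaling laws of $\Phi$, $\|w\|_q^q$ and $D(w)$ gives
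\[
x\cdot\nabla\Phi=\alpha\Phi-pI_\alpha*(f\Theta),\qquad\int w^q\Theta=\frac Nq,\qquad\langle f,f\Theta\rangle=\frac{N-2}2D(w).
\]
Since $(p-1)(N-2)=2+\alpha$, it follows that
\begin{align*}
\int_{B_r}w^2(2W_1+x\cdot\nabla W_1-2\omega)&=G(r)-(q-2)\beta C_1(\chi_r,\Theta),\\
\int_{B_r}w^2(2W_2+x\cdot\nabla W_2)&=-(p-2)\sigma C_2(\chi_r,\Theta)-p\sigma C_3(\chi_r,\Theta).
\end{align*}
Now $\Theta=\int_0^\infty\Theta'(t)(1-\chi_t)\,dt$ with $\Theta'>0$, and all the integrals above converge by Lemma \ref{lemsym}. So \eqref{J} and Tonelli's theorem give
\begin{equation}\label{super}
\nu(r)\Theta'(r)=G(r)+\int_0^\infty\mathcal K(r,t)\Theta'(t)\,dt .
\end{equation}

Let $\phi\in C_c^\infty$ be radial, and put $h=\phi/w$. By the equation for $w$,
\[
\int\big(|\nabla\phi|^2+(\omega-W)\phi^2\big)=\int w^2|\nabla h|^2 .
\]
Hence $\mathcal Q(\phi)=\int_0^\infty\nu|h'|^2dr-\mathcal C(h,h)$. We use $h=-\int_0^\infty h'(t)\chi_t\,dt$, the inequality
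\[
2h'(r)h'(t)\le\frac{\Theta'(t)}{\Theta'(r)}h'(r)^2+\frac{\Theta'(r)}{\Theta'(t)}h'(t)^2,
\]
and \eqref{super}. They yield
\[
\mathcal C(h,h)=\int_0^\infty\!\!\int_0^\infty\mathcal K(r,t)h'(r)h'(t)\,dr\,dt\le\int_0^\infty\Big(\nu-\frac G{\Theta'}\Big)|h'|^2dr .
\]
This proves the inequality for such $\phi$. The general case follows by density and Fatou's lemma.
\end{proof}

\subsection{The curve of positive solutions}
Lemma \ref{lemTheta} also rules out concentration.

\begin{lemma}\label{lemconc}
Let $u_n$ be positive radial $C^1$ functions with $-ru_n'/u_n$ nondecreasing. If $u_n\rightharpoonup u\ne0$ in $D^{1,2}$, then $u_n\to u$ in $L^{2^*}$.
\end{lemma}

\begin{proof}
The functions $y_n(t)=e^{(N-2)t/2}u_n(e^t)$ are log-concave and bounded in $H^1(\R)$. They converge locally uniformly to the corresponding function $y\ne0$. Choose $t_-<t_0<t_+$ with $y(t_\pm)<\frac12y(t_0)$. Log-concavity gives $y_n(t)\le Ce^{-|t|/C}$ for large $n$. Hence $\|u_n-u\|_{2^*}^{2^*}=|S^{N-1}|\int_\R|y_n-y|^{2^*}dt\to0$.
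\end{proof}

\textbf{Proof of Theorem \ref{thmclass}}. Let $\Sigma$ be the set of triples $(s,\ell,w)$ such that $s\ge0$, $\ell>0$, and $w\in\mathcal N$ is a positive radial solution of \eqref{EL}. Testing \eqref{EL} with $w$ gives
\begin{equation}\label{ell}
\ell=A(w)-sR(w)\qquad\text{on }\Sigma.
\end{equation}

\textbf{Step 1. Near each of its points, $\Sigma$ is a $C^1$ graph over $s$.} For $(s,\omega,\beta,w)\in\R^3\times(H^1_r\setminus\{0\})$, consider the system
\begin{equation}\label{sys}
\begin{gathered}
-\Delta w+\omega w-sR(w)^{1-p}(I_\alpha*|w|^p)|w|^{p-2}w-\beta|w|^{q-2}w=0,\\
\|w\|_2^2=1,\qquad\|w\|_q^q=1 .
\end{gathered}
\end{equation}
Since $p\ge2$, it is given by a $C^1$ map into $(H^1_r)^*\times\R^2$.

At a point of $\Sigma$, multiplication by $W_1$ or $W_2$ is compact from $H^1$ to $L^2$. Multiplication by $w^{p-1}$ is compact from $H^1$ to $L^{2^*/p}$. So the derivative in $(\omega,\beta,w)$ is Fredholm of index zero. Let $(\omega_1,\beta_1,\phi)$ lie in its kernel. Then $\int w\phi=\int w^{q-1}\phi=0$, and testing with $\phi$ gives $\mathcal Q(\phi)=0$. By Proposition \ref{propND}, $\phi=0$. Then $\omega_1w=\beta_1w^{q-1}$, so $\omega_1=\beta_1=0$. By the implicit function theorem, the nearby solutions of \eqref{sys} form a $C^1$ graph over $s$.

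Those with $s\ge0$ belong to $\Sigma$. Indeed, testing \eqref{sys} with $w^-$ gives
\[
\|w^-\|_{H^1}^2\le C\Big(\|(I_\alpha*|w|^p)|w|^{p-2}\|_{L^{N/2}(\{w<0\})}+\|w^-\|_q^{q-2}\Big)\|w^-\|_{H^1}^2 .
\]
The bracket tends to zero as $w$ tends in $H^1$ to a positive function. So $w^-=0$ and $w>0$. Finally $\omega=(1-\gamma)\beta$ by Lemma \ref{lemknown}(4).

Let a dot denote the derivative in $s$ along the graph. Since $\dot w$ is tangent to $\mathcal N$, \eqref{ell} gives $\dot\ell=-R(w)$. Differentiating \eqref{sys} and testing with $\dot w$ gives $\mathcal Q(\dot w)=R(w)^{1-p}\langle f,w^{p-1}\dot w\rangle=\frac12\frac d{ds}R(w)$. If $\dot w=0$, then
\[
\dot\omega=\dot\beta w^{q-2}+R(w)^{1-p}\Phi w^{p-2}.
\]
Letting $|x|\to\infty$ gives $\dot\omega=0$, contrary to $\dot\ell<0$. Thus
\begin{equation}\label{mono}
\dot\ell=-R(w)<0,\qquad\frac d{ds}R(w)=2\mathcal Q(\dot w)>0 .
\end{equation}

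\textbf{Step 2. Compactness.} Let $(s_n,\ell_n,w_n)\in\Sigma$ with $s_n\to s$, $\ell_n\to\ell\in(0,\infty)$ and $R(w_n)$ bounded. By \eqref{ell}, a subsequence of $w_n$ converges weakly in $H^1_r$ and strongly in $L^q$ to some $w\ne0$. By Lemmas \ref{lemTheta} and \ref{lemconc}, it also converges in $L^{2^*}$. So the right side of \eqref{EL} converges in $H^{-1}$. Hence $w_n\to w$ in $H^1$ and $(s,\ell,w)\in\Sigma$.

\textbf{Step 3. $\Sigma$ is a single graph.} By Step 1, each point $(s_0,\ell_0,w_0)\in\Sigma$ lies on a maximal graph $(s,\ell(s),w(s))$, defined on an interval $I$ that is open in $[0,\infty)$. Two maximal graphs that meet coincide. For $s\in I$ with $s\le s_0$, \eqref{mono} gives
\[
R(w(s))\le R(w_0),\qquad\ell_0\le\ell(s)\le\ell_0+s_0R(w_0).
\]
Steps 1 and 2 then show that $\inf I\in I$, so $0\in I$. At $s=0$, Kwong's theorem \cite{Kw} says that $w=c_1Q(c_2\,\cdot)$. The condition $w\in\mathcal N$ determines $c_1$ and $c_2$, and \eqref{ell} determines $\ell$. So there is only one maximal graph, defined on some interval $[0,\bar s)$.

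By Lemma \ref{lemLam}, $\bar s\ge S_\alpha$ and $\ell=\Lambda$ on $[0,S_\alpha)$. Since $0<\ell(s)\le\ell(0)-sR(w(0))$, the number $\bar s$ is finite. Moreover,
\begin{equation}\label{ratio}
\ell(s)/R(w(s))\to0\qquad\text{as }s\uparrow\bar s .
\end{equation}
Otherwise, by \eqref{mono}, $\ell$ would stay away from zero and $R(w)$ would stay bounded. Steps 1 and 2 would then extend the graph.

\textbf{Step 4. $\bar s=S_\alpha$.} Let $s_n\uparrow\bar s$. Multiply and dilate $w(s_n)$ to obtain a function $u_n$ such that $R(u_n)=1$ and $y_n(t)=e^{(N-2)t/2}u_n(e^t)$ is maximal at $t=0$. Then
\[
-\Delta u_n+\omega_nu_n=s_n(I_\alpha*u_n^p)u_n^{p-1}+\beta_nu_n^{q-1}
\]
with $\omega_n,\beta_n>0$. By \eqref{ell}, \eqref{ratio} and scaling,
\[
A(u_n)\to\bar s,\qquad\omega_n\|u_n\|_2^2\to0,\qquad\beta_n\|u_n\|_q^q\to0.
\]
Since $1\le C\int_\R y_n^{2^*}dt\le Cy_n(0)^{2^*-2}$, a subsequence of $u_n$ has a weak limit $U\ne0$ in $D^{1,2}$. Fatou's lemma gives $\omega_n,\beta_n\to0$, and Lemma \ref{lemconc} gives $R(U)=1$. Therefore $-\Delta U=\bar s(I_\alpha*U^p)U^{p-1}$ and $U>0$. By Lemma \ref{lemknown}(1) and (2), $\bar s=A(U)=S_\alpha$.

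Part (1) now follows from \eqref{mono} and \eqref{ratio}. By Lemmas \ref{lemscale} and \ref{lemsym}, every positive solution of \eqref{stat} comes, after a translation, from the point of $\Sigma$ with $s=D(u)^{1/p'}$. Conversely, $s\in(0,S_\alpha)$ determines $w(s)$, then $\rho=s^{1/(p-1)}/|\Lambda'(s)|$, and then $\kappa=k(s)$. These determine $a$, $\tau$ and $\lambda$, all continuously in $s$. This proves (2) and (3). \qed

\subsection{The threshold}
We return to the range $2<q<2+\frac4N$. If $\alpha\ge N-4$, Theorem \ref{thmclass}(1) shows that $k$ is $C^1$ and that
\begin{equation}\label{kzero}
k(s)=\gamma^{-1}s^\theta\Lambda^{1-\delta}|\Lambda/\Lambda'|^\delta\to0\qquad\text{as }s\uparrow S_\alpha .
\end{equation}
If $\alpha<N-4$, then $N\ge5$, and $k(s)\to0$ as $s\uparrow S_\alpha$ by Lemma \ref{lembounds}.

\smallskip
\textbf{Proof of Theorem \ref{thmsharp}}. The function $k$ is upper semicontinuous and tends to zero at both ends. So it attains $\kappa^*$, and Lemma \ref{lemscale} gives (2).

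Let $\kappa<\kappa^*$. If $\alpha\ge N-4$, then $k$ is continuous, so $k(s)=\kappa$ has at least two roots. They give solutions with different values of $D$. If $\alpha<N-4$, we use Theorem \ref{thmmin} and Proposition \ref{propMP}. This proves (1).

If $\alpha\ge N-4$ and there is a positive solution on $S_a$, Theorem \ref{thmclass} gives $\kappa=k(s)\le\kappa^*$ for some $s$. This proves (3). \qed

\smallskip
\textbf{Proof of Theorem \ref{thmcount}}. For the solution with parameter $s$, the identity $P(u)=0$ and Lemma \ref{lemscale} give
\[
\Psi_u''(1)=2\delta\mu\gamma\|u\|_q^q-2(p-1)D(u)=2(p-1)\rho\,\big(\theta\Lambda(s)+s\Lambda'(s)\big).
\]
By Theorem \ref{thmclass}(1), $\theta\Lambda+s\Lambda'$ is strictly decreasing and has exactly one zero $s_2\in(0,S_\alpha)$. Furthermore,
\[
\frac{k'}k=\frac{\theta\Lambda+s\Lambda'}{s\Lambda}-\delta\frac{\Lambda''}{\Lambda'} .
\]
This is negative on $[s_2,S_\alpha)$ and positive on some interval $(0,s_3]$. Together with \eqref{kzero}, this gives (2) with $\kappa_2=k(s_2)<\kappa^*$. It also gives (1) for $\kappa<\min_{[s_3,s_2]}k$. \qed

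\section{Orbital stability}

We follow the compactness method of \cite{CL}, in the form used in \cite{JJLV}.

\smallskip
\textbf{Proof of Theorem \ref{thmstab}}. By Theorem \ref{thmmin}(2), $\mathcal M_a$ is compact up to translation. We may therefore assume $\epsilon$ so small that $R^{p-1}<s_1$ on the $2\epsilon$-neighborhood of $\mathcal M_a$. Suppose that the first assertion fails. Then there are $\psi_n$ with constant mass and energy, and times $t_n$, such that
\[
\dist(\psi_n(0),\mathcal M_a)\to0,\qquad\dist(\psi_n(t_n),\mathcal M_a)=\epsilon.
\]
The functions $\sqrt a\,\psi_n(t_n)/\|\psi_n(t_n)\|_2$ lie in $V_a$ for large $n$ and form a minimizing sequence. Their distance to $\mathcal M_a$ tends to $\epsilon$, which contradicts Theorem \ref{thmmin}(2).

Now let $N-4\le\alpha<N-2$. We use \cite[Proposition 6.7]{Li}, in which $X_T$ is the intersection of two Strichartz spaces $L^{p_i}(0,T;W^{1,r_i})$ with $p_i<\infty$. It provides $\gamma_0>0$ with the following property. If $T\le1$ and $\|e^{it\Delta}\psi_0\|_{X_T}\le\gamma_0$, then \eqref{evol} has a unique solution in $C([0,T],H^1)\cap X_T$ with initial value $\psi_0$, and this solution conserves mass and energy.

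By Strichartz's estimates and the compactness of $\mathcal M_a$ up to translation, a single $T>0$ works for all $\psi_0$ in some $\epsilon$-neighborhood of $\mathcal M_a$. By the first assertion, a solution that starts within $\eta$ of $\mathcal M_a$ stays in this neighborhood. It can therefore be continued indefinitely in steps of length $T$. \qed

\end{document}
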